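\documentclass[12pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The chromatic number of sparse random Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kneser graph $K(n,k)$ joins two $k$-subsets of $\{1,\dots,n\}$ whenever they are disjoint, and Lov\'asz proved that its chromatic number is $n-2k+2$. Let $K_p(n,k)$ be obtained by keeping each edge independently with probability $p$, and let $\Delta$ be its expected degree. Kupavskii initiated the study of $\chi(K_p(n,k))$, which is known to stay close to $n-2k+2$ when $p$ is large. We determine it asymptotically, over the whole range of $p$ in which it is unbounded, when $k=o(n)$ and when $n-2k=o(n)$. For $k=o(n)$ there is a transition at $\Delta_c=2(n/k)\log(n/k)$: below it the chromatic number is asymptotic to $\Delta/(2\log\Delta)$, as in the binomial random graph, and above it to $n\big(1-(1-1/k)(\Delta_c/\Delta)^{1/(k-1)}\big)$. For the remaining $k$ we determine the chromatic number up to a constant factor, for every $p$.
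\end{abstract}

\section{Introduction}\label{sec::int}

Write $[n]=\{1,\dots,n\}$, and write $\binom{U}{k}$ for the family of $k$-element subsets of a set $U$. The \emph{Kneser graph} $K(n,k)$ has vertex set $\binom{[n]}{k}$, and its edges are the pairs of disjoint sets. Throughout, $k\ge2$ and $n\ge 2k+1$. The \emph{star} $\K_y$ consists of the $k$-sets containing $y$. Stars are extremal for both of the classical theorems about this graph. By the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}, they are maximum independent sets. By the theorem of Lov\'asz~\cite{Lov}, conjectured by Kneser, $\chi(K(n,k))=n-2k+2$, so removing stars one at a time is an optimal way to color.

Let $K_p(n,k)$ be the random graph that keeps each edge of $K(n,k)$ independently with probability $p$. Both $k$ and $p$ may depend on $n$, and an event holds \emph{with high probability} (\emph{w.h.p.}) if its probability tends to $1$ as $n\to\infty$. The fate of the Erd\H{o}s--Ko--Rado theorem in this model is well understood. Following Bollob\'as, Narayanan, and Raigorodskii~\cite{BNR}, Das and Tran~\cite{DT}, and Devlin and Kahn~\cite{DK}, it was shown by Balogh, Krueger, and Luo~\cite{BKL} that stars become maximum independent sets at a sharp threshold $p_0$, which equals $\log\big(n\binom{n-1}{k}\big)/\binom{n-k-1}{k-1}$ for $n>2k+1$. Their hitting time conjecture was recently settled by Yang~\cite{Yang}. The corresponding problem for Lov\'asz's theorem was introduced by Kupavskii~\cite{Kup}.

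\begin{question}\label{q::main}
What is the chromatic number of $K_p(n,k)$?
\end{question}

Work on Question~\ref{q::main} has concentrated on large $p$, where little is lost. The bounds of~\cite{Kup} were improved by Alishahi and Hajiabolhassan~\cite{AH} and by Kupavskii~\cite{Kup2}. Kiselev and Kupavskii~\cite{KK} then found the order of $n-\chi(K_{1/2}(n,k))$ for fixed $k$, and showed that only a bounded number of colors is saved when $p=1/2$ and $k\ge(1+\ep)\log_2\log_2n$. The degree of $K(n,k)$ is typically enormous, however, and these results leave open how the chromatic number grows from a constant to $n-2k+2$.

There is a natural upper bound. For $2k\le m\le n$, let
\[ \Delta_m=p\binom{m-k}{k} \]
be the expected degree of $K_p(m,k)$, and let $\Delta=\Delta_n$. Bollob\'as~\cite{Bol} and \L uczak~\cite{Luc} proved that a sparse binomial random graph of large expected degree $x$ has chromatic number about
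\[ \psi(x)=\frac{x}{2\log x}. \]
(For $x\le e$ we put $\psi(x)=e/2$, so that $\psi$ is nondecreasing.) We may spend $n-m$ colors on stars and hope to color the remaining copy of $K_p(m,k)$ like a binomial random graph. The best choice of $m$ would give
\begin{equation}\label{eq::Phi}
\Phi=\Phi(n,k,p):=\min_{2k\le m\le n}\big(n-m+\psi(\Delta_m)\big)
\end{equation}
colors. Our main result is that this strategy can be carried out, and that nothing does better.

\begin{theorem}\label{thm::main}
Suppose that $k=o(n)$ or $n-2k=o(n)$. For every $p$ with $\Phi\to\infty$, w.h.p.
\[ \chi(K_p(n,k))=(1+o(1))\Phi . \]
\end{theorem}

For $k=o(n)$, the condition $\Phi\to\infty$ says only that $\Delta\to\infty$, and the minimum in~\eqref{eq::Phi} can be evaluated.

\begin{corollary}\label{cor::formula}
Let $k=o(n)$ and $\Delta\to\infty$, and put $\Delta_c=2\frac nk\log\frac nk$. Then w.h.p.
\[ \chi(K_p(n,k))=(1+o(1))\cdot
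\begin{cases}
\dfrac{\Delta}{2\log\Delta}, & \text{if }\Delta\le\Delta_c,\\[3mm]
n\left(1-\left(1-\dfrac1k\right)\left(\dfrac{\Delta_c}{\Delta}\right)^{1/(k-1)}\right), & \text{if }\Delta\ge\Delta_c.
\end{cases} \]
\end{corollary}

The transition occurs where the density $k/n$ of a star overtakes the density $2\log\Delta/\Delta$ of the independent sets produced by chance. Beyond it, the chromatic number is remarkably insensitive to $p$: if $k\to\infty$ and $\Delta_c\le\Delta\le e^{o(k)}\Delta_c$, it is asymptotic to $\frac nk(1+\log(\Delta/\Delta_c))$. At the Erd\H{o}s--Ko--Rado threshold $p_0$, for example, it is asymptotic to $2n/3$ when $k=2$, and to $\frac nk\log k$ when $k\to\infty$ and $k=o(n)$.

To compare with the topological approach, suppose that $k=o(n)$, $k=\omega(\log n)$, and $\Delta=e^{ck}$. The bound $\chi\ge n-2k-2\ell+2$ of~\cite{Kup} requires $p\binom{k+\ell}{k}\ge1$. It therefore gives at most $(1-2e^{-c}+o(1))n$, and nothing for $c<\log2$. Corollary~\ref{cor::formula} shows that the truth is $(1-e^{-c}+o(1))n$ for every $c>0$.

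When $k$ is linear in $n$, we prove the following. It contains the case $n-2k=o(n)$ of Theorem~\ref{thm::main}, in which $\kappa\to\infty$.

\begin{theorem}\label{thm::linear}
For every constant $\gamma>0$ there is a constant $C$ such that the following holds. Let $k\ge\gamma n$ and $\kappa=\log\frac{n-k}{n-2k}$. For every $p$, w.h.p.
\[ \frac{\kappa}{\kappa+5}\,\Phi-C\le\chi(K_p(n,k))\le\Phi+C . \]
\end{theorem}

Thus $\Phi$ always gives the order of growth of the chromatic number. When $k/n$ tends to a constant strictly between $0$ and $1/2$, we do not obtain the leading constant. We expect the same answer there.

\begin{conjecture}\label{conj::all}
The conclusion of Theorem~\ref{thm::main} holds for all $n\ge2k+1$.
\end{conjecture}

Our proof for $k=o(n)$ uses no topology. The lower bound repeatedly deletes the center of a color class that resembles a star, as in~\cite{KK}. In the sparse setting a color class can be far from intersecting and far from every star, so the work lies in showing that a color can pay for only one deletion, and that colors without a center are inefficient. For this we pass to the colors that are popular in larger sets, an idea from~\cite{Kup}. We then transfer the coloring to a much smaller Kneser graph, where it is proper and Kleitman's argument~\cite{Kle} on unions of intersecting families applies. The upper bound combines a second moment estimate with martingale concentration, in the manner of Frieze~\cite{Fri} and Shamir and Spencer~\cite{SS}. A decomposition into forests takes the place of the optimization that Achlioptas and Naor~\cite{AN} carried out for the complete graph.

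Section~\ref{sec::prelim} contains two spectral estimates for the number of disjoint pairs. In Section~\ref{sec::main} we prove a deterministic lemma on monochromatic edges in arbitrary colorings of $K(n,k)$. For $k=o(n)$, the upper bound is proved in Section~\ref{sec::upper}, and the lower bound and Corollary~\ref{cor::formula} in Section~\ref{sec::lower}. Section~\ref{sec::linear} proves Theorem~\ref{thm::linear}.

\subsection{Standard estimates and notation}

Logarithms are natural, and $n$ is assumed large. The letter $\ep$ denotes a constant in $(0,1/4)$, on which implicit constants may depend. We write
\[ s=\frac nk,\qquad N_m=\binom mk,\qquad D_m=\binom{m-k}{k}. \]
We write $e(\A)$ and $e(\A,\B)$ for the numbers of edges of $K(n,k)$ inside $\A$ and between $\A$ and $\B$. For $2k<m\le n$,
\begin{equation}\label{eq::ratio}
\frac{D_m}{D_{m-1}}=\frac{m-k}{m-2k}\ge\frac{n-k}{n-2k}\ge1+\frac1s .
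\end{equation}

We use three standard facts. The Chernoff bound says that a binomial random variable with mean $\mu$ exceeds $(1+\delta)\mu$ with probability at most $e^{-\delta^2\mu/3}$ for $0<\delta\le1$, and the same bound holds for falling below $(1-\delta)\mu$. The Harris--Kleitman inequality~\cite{Har,Kle} says that decreasing events are positively correlated under a product measure on the subsets of a finite set. Finally, in a graph of maximum degree $D$, each vertex lies in at most $(eD)^{x-1}$ subtrees with $x$ vertices.

\section{Preliminaries}\label{sec::prelim}

In this section $U$ is a set of size $m>2k$, and $\sigma=k/(m-k)$. The \emph{density} of $\A\subseteq\binom U\ell$ is $|\A|/\binom m\ell$. For $\A\subseteq\binom Uk$ and $\B\subseteq\binom U\ell$, let $P(\A,\B)$ be the probability that $A\in\A$ and $B\in\B$, where $(A,B)$ is a uniformly random pair of disjoint subsets of $U$ of sizes $k$ and $\ell$. Thus $e(\A)=\frac12N_mD_mP(\A,\A)$.

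Let $T$ be the adjacency operator of the Kneser graph on $\binom Uk$, divided by $D_m$, and take inner products with respect to the uniform probability measure. The eigenvalues of $T$ are $\lambda_j=(-1)^j\binom{m-k-j}{k-j}/D_m$ for $0\le j\le k$; see~\cite{Lov2}. In particular $\lambda_1=-\sigma$ and $|\lambda_j|\le\sigma^j$. The eigenspace of $\lambda_0=1$ consists of the constants, and that of $\lambda_1$ consists of the functions $A\mapsto\sum_{y\in A}a_y$ with $\sum_{y\in U}a_y=0$.

\begin{lemma}\label{lem::mix}
Let $0\le\ell\le k$, and let $\A\subseteq\binom Uk$ and $\B\subseteq\binom U\ell$ have densities $\alpha$ and $\beta$. Then $|P(\A,\B)-\alpha\beta|\le\sigma\sqrt{\alpha\beta}$.
\end{lemma}

\begin{proof}
For a $k$-set $X$, let $g(X)$ be the proportion of its $\ell$-subsets that lie in $\B$. Then $P(\A,\B)=\langle1_\A,Tg\rangle$, where $g$ has mean $\beta$ and $\|g\|^2\le\beta$. The lemma follows because $T$ has norm $\sigma$ on the functions of mean zero.
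\end{proof}

This gives no lower bound on $P(\A,\A)$ once $\A$ is smaller than a star. The next lemma reaches much smaller families, provided that no element is popular. It is a simple relative of the level-one inequalities for global functions of Keevash, Lifshitz, Long, and Minzer~\cite{KLLM}.

\begin{lemma}\label{lem::spread}
Let $u=k/m\le1/5$ and $\gamma\ge\sqrt u$. If $\A\subseteq\binom Uk$ has density $\alpha\ge u^2$ and every element lies in at most $\gamma|\A|$ members of $\A$, then $P(\A,\A)\ge(1-40\gamma)\alpha^2$.
\end{lemma}

\begin{proof}
Let $a_y=|\A\cap\K_y|/|\A|-u$ for $y\in U$, so that $\sum a_y=0$ and $|a_y|\le\gamma$. Put $g(A)=\sum_{y\in A}a_y$ and $S=\sum a_y^2$. If $g'(A)=\sum_{y\in A}a'_y$ with $\sum a'_y=0$, then
\[ \langle1_\A,g'\rangle=\alpha\sum_ya_ya'_y\qquad\text{and}\qquad\langle g,g'\rangle=v\sum_ya_ya'_y,\quad\text{where }v=u\cdot\frac{m-k}{m-1}. \]
Hence the projection of $1_\A$ onto the eigenspace of $\lambda_1$ is $\alpha g/v$, and its squared norm is $\alpha^2S/v$. All other eigenvalues are at least $-\sigma^3$. Since $\sigma\le2v$ and $\sigma^3\le2u^3\le2u\alpha$,
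\begin{equation}\label{eq::level1}
P(\A,\A)\ge\alpha^2-\sigma\alpha^2S/v-\sigma^3\alpha\ge(1-2S-2u)\alpha^2 .
\end{equation}

It remains to bound $S$. Let $\theta=\log(1/u)/(4\gamma)$. The average of $g$ over $\A$ is $S$, so Jensen's inequality gives $\E e^{\theta g}\ge\alpha e^{\theta S}$. By Hoeffding's comparison~\cite[Theorem~4]{Hoe}, $\E e^{\theta g}$ can only increase if the $k$ elements are sampled with replacement. Using $e^z\le1+z+z^2e^{|z|}/2$, we obtain
\[ \E e^{\theta g}\le\Big(\frac1m\sum_ye^{\theta a_y}\Big)^k\le\exp\Big(\frac12u\theta^2e^{\theta\gamma}S\Big)\le e^{\theta S/2}, \]
because $u\theta e^{\theta\gamma}\le\frac14u^{1/4}\log(1/u)\le1$. Therefore $S\le2\log(1/\alpha)/\theta\le16\gamma$, and~\eqref{eq::level1} completes the proof.
\end{proof}

\section{Main lemma}\label{sec::main}

Deleting one element from the ground set lowers the degree by a factor of at least $1+1/s$. We show that if $K(n,k)$ is colored with $q$ colors, then after $q$ deletions the density of monochromatic edges is at least $e^{-o(q/s)}$. This loss is worth only $o(q)$ further deletions.

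The two endpoints of an edge may have to be taken from different ground sets. For $U,U'\subseteq[n]$ of equal size, let $\phi\colon U\to U'$ be the bijection that fixes $U\cap U'$ pointwise and is increasing on $U\setminus U'$. For $\F\subseteq\binom{[n]}{\ell}$, define
\[ Q_{U,U'}(\F)=\P\big(A\in\F\text{ and }\phi(B)\in\F\big), \]
where $(A,B)$ is a uniformly random pair of disjoint $\ell$-subsets of $U$. Note that $A$ and $\phi(B)$ are always disjoint.

\begin{lemma}\label{lem::main}
Let $k=o(n)$, let $s\log^3s\le q\le(1-\ep)n$, and put $m=n-q$. For every partition $\F_1,\dots,\F_q$ of $\binom{[n]}k$, there are $i\in[q]$ and $U,U'\in\binom{[n]}m$ with
\[ Q_{U,U'}(\F_i)\ge\exp\left(-O\left(\frac{q}{s\sqrt{\log s}}\right)\right). \]
\end{lemma}

\begin{proof}
Define
\[ h=\left\lceil\frac{q}{s\log^{3/2}s}\right\rceil,\qquad b=\left\lceil\frac kh\right\rceil,\qquad\ell=2hb,\qquad\tau=\frac{1}{10q(es)^{2h}}. \]
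Since $q\le ks$, we have $h\le k$. Hence $2k\le\ell\le4k$, and $u:=\ell/m=\Theta(1/s)$. Since $h\ge\log^{3/2}s$, we also have $\log q=o(h)$. It therefore suffices to derive a contradiction from the assumption that
\begin{equation}\label{eq::assume}
Q_{U,U'}(\F_i)<\tau^2s^{-4}\quad\text{for all }i,U,U'.
\end{equation}

Let $\X_i$ be the family of $\ell$-subsets of $[n]$ in which at least a $\tau$ proportion of the $k$-subsets belong to $\F_i$. Choosing a random $k$-subset from each of two random disjoint $\ell$-subsets of $U$ produces a uniformly random pair of disjoint $k$-sets. So~\eqref{eq::assume} gives
\begin{equation}\label{eq::assumeX}
Q_{U,U'}(\X_i)<s^{-4}\quad\text{for all }i,U,U'.
\end{equation}
Call $y$ a \emph{center} of $i$ if, for some $m$-set $U$, the family $\{X\in\X_i:y\in X\subseteq U\}$ has density at least $s^{-3/2}/80$ in $\binom U\ell$.

We first show that no $i$ has two centers. Suppose that $y\ne y'$ are centers of $i$, witnessed by $U$ and $U'$. If $y'\notin U$, choose an element of $U\setminus\{y\}$ lying in at most half of the witnessing family, and replace it in $U$ by $y'$. Treat $U'$ in the same way. Now both sets contain $y$ and $y'$, so $\phi$ fixes these two elements. The $\ell$-sets containing both have density at most $u^2=o(s^{-3/2})$. Hence, with $W=U\setminus\{y,y'\}$, the families
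\[ \Big\{Y\in\tbinom W{\ell-1}:Y\cup\{y\}\in\X_i\Big\}\quad\text{and}\quad\Big\{Y\in\tbinom W{\ell-1}:\phi(Y)\cup\{y'\}\in\X_i\Big\} \]
both have density at least $\beta:=s^{-3/2}/(200u)=\Omega(s^{-1/2})$. By Lemma~\ref{lem::mix}, in which now $\sigma=O(1/s)$, a random disjoint pair lies in their product with probability at least $\beta^2/2$. A random pair $(X,X')$ of disjoint $\ell$-subsets of $U$ has $y\in X$ and $y'\in X'$ with probability at least $u^2$. Thus $Q_{U,U'}(\X_i)\ge u^2\beta^2/2=\Omega(s^{-3})$, contradicting~\eqref{eq::assumeX}.

So there are at most $q$ centers in total, and we may fix an $m$-set $U$ containing none. Then each $\X_i$ has density less than $s^{-3/2}$ in $\binom U\ell$. Indeed, otherwise Lemma~\ref{lem::spread}, applied to $\ell$-sets with $\gamma=1/80$, would give $Q_{U,U}(\X_i)\ge s^{-3}/2$.

We now pass to a small Kneser graph. Let $r=\lfloor m/b\rfloor$, so that $3h\le r\le sh$ and $\binom rh\le(es)^h$. Choose disjoint $b$-sets $Z_1,\dots,Z_r\subseteq U$ uniformly at random, and write $Z_I=\bigcup_{j\in I}Z_j$. For each $I\in\binom{[r]}h$, choose a uniformly random $k$-subset $A_I$ of $Z_I$, and define $c(I)$ by $A_I\in\F_{c(I)}$. Consider the following properties.
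\begin{enumerate}
\item If $I$ and $I'$ are disjoint, then $c(I)\ne c(I')$.
\item If $I\subseteq J\in\binom{[r]}{2h}$, then $Z_J\in\X_{c(I)}$.
\item If $\mu_i$ is the proportion of $J\in\binom{[r]}{2h}$ with $Z_J\in\X_i$, then $\sum_i\mu_i\le2qs^{-3/2}$.
\end{enumerate}
For disjoint $I$ and $I'$, the pair $(A_I,A_{I'})$ is a uniformly random disjoint pair, so by~\eqref{eq::assume} it is monochromatic with probability at most $q\tau$. For $I\subseteq J$, the set $A_I$ is a uniformly random $k$-subset of $Z_J$, so $Z_J\notin\X_{c(I)}$ with probability at most $q\tau$. Hence each of the first two properties fails with probability at most $\binom rh^2q\tau\le1/10$. The third fails with probability at most $1/2$ by Markov's inequality. Fix an outcome with all three.

Let $\V_i$ be the family of subsets of $[r]$ that contain some $I$ with $c(I)=i$. Let $R\subseteq[r]$ contain each element independently with probability $3h/(2r)\le1/2$. By the first property, $\V_i$ is an increasing intersecting family, so $\P(R\in\V_i)\le1/2$. By the second, $\V_i$ has density at most $\mu_i$ among the sets of size $2h$, and hence among the sets of any smaller size. The Chernoff bound then gives $\P(R\in\V_i)\le\mu_i+e^{-h/18}$. By the Harris--Kleitman inequality and the third property,
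\[ \P\Big(R\notin\bigcup_i\V_i\Big)\ge\prod_i\big(1-\P(R\in\V_i)\big)\ge\exp\big(-4qs^{-3/2}-2qe^{-h/18}\big)=e^{-o(h)}. \]
But every set of size at least $h$ lies in some $\V_i$, and $\P(|R|<h)\le e^{-h/18}$. This is a contradiction.
\end{proof}

\section{Upper bound for $k=o(n)$}\label{sec::upper}

In Section~\ref{sec::upper:most} we color almost all vertices of a random subgraph of an arbitrary regular graph. In Section~\ref{sec::upper:rest} we use the expansion of the Kneser graph to color the rest.

\subsection{Coloring almost all vertices}\label{sec::upper:most}

\begin{lemma}\label{lem::most}
Let $G$ be a $D$-regular graph on $N$ vertices, and let $G_p$ keep each edge independently with probability $p\le N^{-1/3}$. Suppose that $d:=pD\to\infty$, and let $q=\lceil(1+\ep)\psi(d)\rceil$. Then w.h.p.\ $G_p$ can be made $q$-colorable by deleting at most $Nd^{-\ep/7}$ vertices.
\end{lemma}

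\begin{proof}
For $f\colon V(G)\to[q]$, let $M(f)$ be the set of monochromatic edges of $G$. Call $f$ \emph{balanced} if $M(f)$ has maximum degree at most $D'=\lfloor(1+\ep/4)D/q\rfloor$. Since $D/q\ge1/p\ge N^{1/3}$, a uniformly random $f$ is balanced w.h.p., by the Chernoff bound. Let
\[ Z=q^{-N}\sum_{f}(1-p)^{-|M(f)|}, \]
where the sum is over the balanced proper colorings of $G_p$. Then $\E Z=1-o(1)$, and
\[ \E Z^2\le\max_{f\text{ balanced}}\ \E_g\,(1-p)^{-|M(f)\cap M(g)|}, \]
where $g\colon V(G)\to[q]$ is uniformly random.

Fix a balanced $f$. Any $x$ vertices span at most $\min\{\binom x2,xD'/2\}\le(x-1)(D'+1)/2$ edges of $M(f)$. By the arboricity theorem of Nash-Williams~\cite{NW}, $M(f)$ can be partitioned into $a=\lceil(D'+1)/2\rceil$ forests $F_1,\dots,F_a$. The edges of a forest belong to $M(g)$ independently, each with probability $1/q$. So H\"older's inequality gives
\[ \E_g\,(1-p)^{-|M(f)\cap M(g)|}\le\prod_{j=1}^a\Big(\E_g\,(1-p)^{-a|F_j\cap M(g)|}\Big)^{1/a}\le\left(1+\frac{(1-p)^{-a}}q\right)^N. \]
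Here
\[ -a\log(1-p)\le\Big(1+\frac\ep4+o(1)\Big)\frac d{2q}\le\Big(1-\frac\ep2\Big)\log d, \]
so $(1-p)^{-a}/q\le d^{-\ep/3}$. It follows that $G_p$ is $q$-colorable with probability at least $(\E Z)^2/\E Z^2\ge\frac12\exp(-Nd^{-\ep/3})$.

Let $Y$ be the least number of vertices whose deletion makes $G_p$ $q$-colorable. Changing the edges at one vertex changes $Y$ by at most $1$, so $\P(|Y-\E Y|\ge t)\le2e^{-t^2/(2N)}$ by Azuma's inequality. Our lower bound on $\P(Y=0)$ forces $\E Y\le2Nd^{-\ep/6}$, and therefore $Y\le3Nd^{-\ep/6}\le Nd^{-\ep/7}$ w.h.p.
\end{proof}

\subsection{Coloring the remaining vertices}\label{sec::upper:rest}

\begin{lemma}\label{lem::sparse}
If $m/k\to\infty$, $\Delta_m\to\infty$, and $\Delta_m\le(m/k)^{1.1}$, then w.h.p.\ $\chi(K_p(m,k))\le(1+2\ep)\psi(\Delta_m)$.
\end{lemma}

\begin{proof}
Write $N=N_m$, $D=D_m$, and $d=\Delta_m$. Since $(m/k)^k\le N\le(em/k)^k$ and $D\ge(m/k-1)^k$, we have $D=N^{1-o(1)}$ and $d\le N^{0.55}$. So $p\le N^{-1/3}$, and Lemma~\ref{lem::most} applies. Let $\delta=d^{-\ep/7}$ and $r=\lceil d^{1-\ep/8}\rceil=o(\psi(d))$. It suffices to show that w.h.p.\ every subgraph of $K_p(m,k)$ with at most $\delta N$ vertices is $(2r+2)$-colorable.

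If this fails, there is a connected subgraph on $x\le\delta N$ vertices with minimum degree at least $2r+2$. It contains a spanning tree and $rx$ further edges. Since $k/(m-k)\le\delta$, Lemma~\ref{lem::mix} shows that its vertex set spans at most $x\min\{\delta D,x\}$ edges of $K(m,k)$. The expected number of such configurations is therefore at most
\[ N(ed)^x\left(\frac{e\min\{\delta d,px\}}r\right)^{rx}. \]
For $x\ge\log N$ this is at most $Ne^{-rx}$, because $\delta d=o(r)$ and $\log d=o(r)$. For $x<\log N$ it is at most $N^{1-rx/5}$, because $px\le N^{-1/4}$. As $r\to\infty$, the sum over $x$ is $o(1)$.
\end{proof}

\begin{proposition}\label{prop::upper}
If $k=o(n)$ and $\Phi\to\infty$, then w.h.p.\ $\chi(K_p(n,k))\le(1+3\ep)\Phi$.
\end{proposition}

\begin{proof}
Since $\chi(K(n,k))\le n$, we may assume that $\Phi\le(1-\ep)n$. Then the minimum in~\eqref{eq::Phi} is attained at some $m\ge\ep n$, and $\psi(\Delta_m)-\psi(\Delta_{m-1})\le1$. By~\eqref{eq::ratio}, $\Delta_m-\Delta_{m-1}=\Delta_mk/(m-k)$. Since $\psi'(x)\ge1/(3\log x)$ for large $x$, this forces $\Delta_m\le(m/k)^{1.1}$.

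Increase $p$, if necessary, until $\Delta_m\ge\min\{\Phi,m/k\}$. This changes $\psi(\Delta_m)$ by $o(\Phi)$, where $\Phi$ keeps its original value. Now color the sets not contained in $[m]$ with $n-m$ stars, and apply Lemma~\ref{lem::sparse} to the rest.
\end{proof}

\section{Lower bound for $k=o(n)$}\label{sec::lower}

Throughout this section, $k=o(n)$, $\Phi\to\infty$, and $q=\lfloor(1-\ep)\Phi\rfloor$. As $\Phi\le n-2$, we have $n-q-1\ge\ep n$. We show that w.h.p.\ $K_p(n,k)$ is not $q$-colorable. When $q\ge s\log^3s$, this follows from Lemma~\ref{lem::main}. Smaller $q$ include the transition at $\Delta_c$, and need the finer estimates of Sections~\ref{sec::lower:count}--\ref{sec::lower:small}.

\subsection{When $q$ is large}

\begin{proposition}\label{prop::large}
If $q\ge s\log^3s$, then w.h.p.\ $\chi(K_p(n,k))>q$.
\end{proposition}

\begin{proof}
Let $m=n-q$. The number $Q_{U,U'}(\F)$ is determined by the $m$-sets $U$ and $U'$ and the restrictions of $\F$ to them, for which there are at most $4^{n+N_m}$ choices. If $Q_{U,U'}(\F)\ge8/\Delta_m$, then these restrictions together span at least $4N_mD_m/\Delta_m$ edges of $K(n,k)$, since each edge arises from at most two pairs $(A,B)$. All of these edges are missing with probability at most $e^{-4N_m}$. As $n=o(N_m)$, w.h.p.\ every independent set $\F$ of $K_p(n,k)$ satisfies $Q_{U,U'}(\F)<8/\Delta_m$ for all $U$ and $U'$.

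Suppose that this holds and that $K_p(n,k)$ is $q$-colorable. Lemma~\ref{lem::main} gives $\Delta_m\le e^{o(q/s)}$. By~\eqref{eq::ratio}, $\Delta_{m'}\le1$ for some $m'\ge m-o(q)$. Hence $\Phi\le q+o(q)$, contradicting the choice of $q$.
\end{proof}

\subsection{Counting families and edges}\label{sec::lower:count}

Let $L=\log s$. Until the end of Section~\ref{sec::lower:small}, we assume that $q\le sL^3$. Call $U\subseteq[n]$ \emph{admissible} if $m=|U|\ge n-q-1$. By~\eqref{eq::Phi}, every such $m$ satisfies
\begin{equation}\label{eq::psibig}
\psi(\Delta_m)\ge\ep\Phi-1\to\infty .
\end{equation}
Put $\rho=\Delta/N_n$. The ratio of $D_{m-1}/N_{m-1}$ to $D_m/N_m$ is $1-k^2/(m-k)^2$, and $q=o(s^2)$. So, uniformly over admissible sets,
\begin{equation}\label{eq::rho}
\Delta_m=(1+o(1))\rho N_m .
\end{equation}
A family $\A\subseteq\binom Uk$ is \emph{large in $U$} if its density is at least $1/(sL^5)$.

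\begin{lemma}\label{lem::first}
There is a constant $C=C(\ep)$ such that the following holds w.h.p. Let $U$ and $U'$ be admissible, and let $\A$ be large in $U$. Let $\B$ be either empty, or large in $U'$ and contained in a star. If $\A\cup\B$ is independent in $K_p(n,k)$, then
\begin{equation}\label{eq::first}
p\,e(\A\cup\B)\le|\A|\log\frac{CN_{|U|}}{|\A|}+6|\B|\log L .
\end{equation}
If in addition $\A$ is contained in a star, then
\begin{equation}\label{eq::firststar}
p\,e(\A\cup\B)\le6(|\A|+|\B|)\log L .
\end{equation}
\end{lemma}

\begin{proof}
Fix $m\ge n-q-1$ and $a\ge N_m/(sL^5)$, and note that $a=\Omega(n/L^5)$. For a suitable constant $C'$, at most $(C'N_m/a)^a$ families of size $a$ lie in $\binom Uk$ for some $m$-set $U$, and at most $(C'L^5)^a$ of these are contained in a star. For $k\ge3$, this holds because there are at most $n2^n\le2^a$ choices for $U$ and the center, and a star has $O(N_m/s)$ members inside $U$. For $k=2$, we have $N_n=O(N_m)$ and $n\le2^a$, so we may count inside $[n]$ without choosing $U$.

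Take $C=eC'$. Give each such family the weight $w=a\log(CN_m/a)$, and give those contained in a star also the weight $w=6a\log L$. The sum of $e^{-w}$ over all $m$, all families, and both kinds of weight is $o(1)$. A family $\F$ is independent with probability at most $e^{-pe(\F)}$, so the lemma follows from the union bound.
\end{proof}

\begin{lemma}\label{lem::cross}
Let $U\subseteq U'$ be admissible, and let $y\in U'\setminus U$. If $\A$ is large in $U$ and $\B\subseteq\K_y$ is large in $U'$, then $p\,e(\A,\B)\ge(1-o(1))\rho|\A||\B|$.
\end{lemma}

\begin{proof}
Let $m=|U|$, $\sigma=k/(m-k)$, and $\alpha=|\A|/N_m$. Let $\beta=|\B|/\binom{|U'|-1}{k-1}$, which is at least $\ep/L^5$. For $Z\subseteq U'\setminus U$ with $y\in Z$ and $|Z|\le k$, let $\beta_Z$ be the density of $\{B\cap U:B\in\B,\ B\setminus U=Z\}$ in $\binom U{k-|Z|}$. Every subset of $U$ of size at most $k$ is disjoint from at least $D_m$ members of $\binom Uk$. By Lemma~\ref{lem::mix} and the concavity of the square root,
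\[ e(\A,\B)\ge D_m\sum_Z\binom m{k-|Z|}\big(\alpha\beta_Z-\sigma\sqrt{\alpha\beta_Z}\big)\ge D_m\alpha|\B|\left(1-\frac\sigma{\sqrt{\alpha\beta}}\right). \]
Since $\sigma/\sqrt{\alpha\beta}=O(L^5/\sqrt s)$, the lemma follows from~\eqref{eq::rho}.
\end{proof}

\subsection{Large independent sets}

Let $\delta=\ep/3$, and for $m\ge n-q$ define
\[ x_m=\left\lceil\max\left\{(1+\delta)\frac{2\log\Delta_m}\rho,\ \frac{N_m}{sL^4}\right\}\right\rceil . \]
The first term is slightly larger than the independent sets that one expects to find by chance. A star has $O(N_m/s)$ members inside an $m$-set. So by~\eqref{eq::rho},
\begin{equation}\label{eq::starbig}
\text{if a star has $\Omega(x_m)$ members inside an $m$-set, then $\Delta_m=\Omega(s)$.}
\end{equation}

\begin{lemma}\label{lem::stab}
Assume the conclusion of Lemma~\ref{lem::first}, and let $|U|=m\ge n-q$. If $\F\subseteq\binom Uk$ is independent in $K_p(n,k)$ and $|\F|=x_m$, then some star contains at least $3x_m/4$ members of $\F$.
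\end{lemma}

\begin{proof}
Write $x=x_m$, $\Lambda=\log\Delta_m$, and $\gamma=\delta/400$. Then $\rho x\ge2(1+\delta)\Lambda$. By~\eqref{eq::psibig} and~\eqref{eq::rho}, we have $\log(CN_m/a)\le\Lambda$ for all $a\ge x/4$.

If every element lies in at most $\gamma x$ members of $\F$, then Lemma~\ref{lem::spread} gives
\[ p\,e(\F)\ge(1-40\gamma-o(1))\frac{\rho x^2}2>\Lambda x, \]
contradicting~\eqref{eq::first}. So there is $y\in U$ such that $\B=\F\cap\K_y$ has size $b>\gamma x$. This family is large in $U$, and $\Lambda\ge(1-o(1))L$ by~\eqref{eq::starbig}. Let $\A=\F\setminus\B$, and suppose for a contradiction that $a=|\A|>x/4$.

If some star contains a subfamily $\A'\subseteq\A$ of size more than $\gamma x$, then Lemma~\ref{lem::cross}, applied to $U\setminus\{y\}\subseteq U$, gives $p\,e(\A',\B)\ge\gamma^2\Lambda x$. This contradicts~\eqref{eq::firststar}. So every element lies in at most $4\gamma a$ members of $\A$. Lemmas~\ref{lem::spread} and~\ref{lem::cross} now give
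\[ p\,e(\F)\ge(1-160\gamma-o(1))\,\rho\Big(\frac{a^2}2+ab\Big)\ge(1-160\gamma-o(1))(1+\delta)\Lambda a\ge\Big(1+\frac\delta2\Big)\Lambda a . \]
But~\eqref{eq::first} gives $p\,e(\F)\le\Lambda a+6b\log L=(1+o(1))\Lambda a$, a contradiction.
\end{proof}

\subsection{When $q$ is small}\label{sec::lower:small}

\begin{proposition}\label{prop::small}
If $q\le s\log^3s$, then w.h.p.\ $\chi(K_p(n,k))>q$.
\end{proposition}

\begin{proof}
Assume the conclusion of Lemma~\ref{lem::first}, and suppose that $K_p(n,k)$ has a proper coloring with classes $\F_1,\dots,\F_q$. Start with $U=[n]$ and with all colors unmarked, and repeat the following step for as long as possible. If an unmarked class $\F_i$ has at least $x_{|U|}$ members inside $U$, use Lemma~\ref{lem::stab} to find $y_i\in U$ and $\B_i\subseteq\F_i\cap\binom Uk\cap\K_{y_i}$ with $|\B_i|\ge3x_{|U|}/4$. Then mark $i$ and delete $y_i$ from $U$. By~\eqref{eq::starbig}, we have $\Delta_{|U|}=\Omega(s)$ at each step, and hence
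\begin{equation}\label{eq::strong}
\rho|\B_i|\ge(3/2-o(1))L .
\end{equation}
Let $U$ now be the final set and $m=|U|$, so that exactly $n-m$ colors are marked.

We claim that the marked colors cover only $o(N_m)$ members of $\binom Uk$. Let $i$ be marked, and suppose that $\A=\F_i\cap\binom Uk$ is large in $U$. By Lemma~\ref{lem::cross} and~\eqref{eq::first},
\[ (1-o(1))\rho|\A||\B_i|\le(1+o(1))|\A|L+6|\B_i|\log L . \]
By~\eqref{eq::strong}, the first term on the right is at most $(2/3+o(1))\rho|\A||\B_i|$, so $|\A|\le20(\log L)/\rho$. The marked colors therefore cover at most
\[ q\left(\frac{N_m}{sL^5}+\frac{20\log L}\rho\right)=O\left(\frac1{L^2}+\frac{q\log L}{\Delta_m}\right)N_m \]
members of $\binom Uk$. If any color is marked, then the last step and~\eqref{eq::ratio} show that $\Delta_m=\Omega(s)$. By~\eqref{eq::psibig}, $\Delta_m=2\psi(\Delta_m)\log\Delta_m=\Omega(qL)$, and the claim follows.

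Each unmarked color covers fewer than $x_m$ members of $\binom Uk$, and $q\lceil N_m/(sL^4)\rceil=o(N_m)$. So the number of unmarked colors is at least
\[ (1-o(1))\frac{\rho N_m}{2(1+\delta)\log\Delta_m}\ge(1-2\delta)\psi(\Delta_m). \]
Thus $q\ge n-m+(1-2\delta)\psi(\Delta_m)\ge(1-2\delta)\Phi$, contradicting $q\le(1-3\delta)\Phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm::main} and Corollary~\ref{cor::formula}}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
For $k=o(n)$, Propositions~\ref{prop::upper}, \ref{prop::large}, and~\ref{prop::small} show that w.h.p.\ the chromatic number lies between $(1-\ep)\Phi$ and $(1+3\ep)\Phi$, and $\ep$ is arbitrary. For $n-2k=o(n)$, the statement follows from Theorem~\ref{thm::linear}, which is proved in Section~\ref{sec::linear}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor::formula}]
By~\eqref{eq::ratio}, $\Delta_m=(1-o(1))\Delta$ when $n-m$ is bounded, so $\Phi\to\infty$. Let $G(z)=n(1-z)+\psi(\Delta z^k)$ for $z\in[0,1]$, and define $z_m$ by $\Delta_m=\Delta z_m^k$. For $m\ge\ep n$, \eqref{eq::ratio} gives $\log z_m=(1+o(1))\log(m/n)$. Hence $n(1-z_m)=(1+o(1))(n-m)$, and consecutive values of $z_m$ differ by $O(1/n)$. Smaller values of $m$ and $z$ give at least $(1-2\ep)n$, while both $\Phi$ and $\min G$ are at most $n+2$. As $\ep$ is arbitrary, $\Phi=(1+o(1))\min G$.

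If $\Delta\le\Delta_c$, then $k\psi(\Delta)\le n$. Since $\psi(x)/x$ is nonincreasing,
\[ \psi(\Delta z^k)\ge z^k\psi(\Delta)\ge\psi(\Delta)-n(1-z), \]
so $\min G=G(1)=\psi(\Delta)$.

If $t=\Delta/\Delta_c\ge1$, let $G_0(z)=n(1-z)+stz^k$. This function is minimized at $z=t^{-1/(k-1)}$. Its minimum is the second expression in the corollary, and is at least $s$. At a minimizer of either $G$ or $G_0$, differentiation shows that $x=\Delta z^k$ is $O(s\log s)$. For such $x$, we have $\psi(x)=x/(2\log s)+o(s)=stz^k+o(s)$. Hence $\min G=(1+o(1))\min G_0$.
\end{proof}

\section{When $k$ is linear in $n$}\label{sec::linear}

In this section $k\ge\gamma n$, and implicit constants may depend on $\gamma$. Let $d=n-2k$, so that $e^\kappa=1+k/d\ge1+\gamma$. Let $m_0$ be the largest $m\in[2k,n]$ with $\Delta_m\le1$; it exists because $\Delta_{2k}=p$. By~\eqref{eq::ratio}, $\Delta_m\ge e^{\kappa(m-m_0-1)}$ for $m>m_0$. It follows that
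\begin{equation}\label{eq::Philinear}
n-m_0-O(1)\le\Phi\le n-m_0+2\le\frac{\max\{\log\Delta,0\}}\kappa+3 .
\end{equation}

\subsection{Subcritical Kneser graphs}

\begin{lemma}\label{lem::subcrit}
If $2k\le m\le n$ and $\Delta_m\le e^{-2}$, then w.h.p.\ $\chi(K_p(m,k))=O(1)$.
\end{lemma}

\begin{proof}
Let $j=m-2k$ and $D=D_m=\binom{k+j}j$. Since $\chi(K(m,k))\le j+2$, we may assume that $j\ge5$, and then $D\ge m^4$. The expected number of subgraphs of $K_p(m,k)$ that consist of a tree on $x$ vertices and $r$ further edges between these vertices is at most
\[ 2^m(e\Delta_m)^{x-1}(x^2p)^r\le2^me^{-(x-1)}(x^2/D)^r . \]
Taking $x=m+1$ and $r=0$ shows that w.h.p.\ all components have at most $m$ vertices. Taking $x\le m$ and $r=\lceil2m/\log D\rceil$ then shows that w.h.p.\ every connected subgraph on $x$ vertices has at most
\[ x+\frac{2m}{\log D}\le x+\frac{2m}{j\log(1+\gamma)} \]
edges.

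Suppose that the chromatic number is $t\ge3$, and take a $t$-critical subgraph, with $x$ vertices. It is connected, has at least $(t-1)x/2$ edges, and contains a cycle of some odd length $2g+1$. Each element of $[m]$ lies in at most $g$ sets of this cycle. So $(2g+1)k\le gm$, which gives $x\ge2g+1\ge m/j$. Hence $(t-1)/2\le1+2/\log(1+\gamma)$.
\end{proof}

\subsection{Many monochromatic edges}

Averaging over copies of a Schrijver graph is a known way to find monochromatic edges; see~\cite{KK}. We apply it to a Schrijver graph whose size is adapted to the number of colors. We need two published results. Schrijver~\cite{Sch} proved that the $h$-subsets of the cycle $\mathbb Z_r$ with no two consecutive elements induce a subgraph of $K(r,h)$ with chromatic number $r-2h+2$. Stahl~\cite{Sta} proved that there is a homomorphism from $K(r+2,h+1)$ to $K(r,h)$ whenever $r>2h$.

\begin{lemma}\label{lem::schrijver}
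If $1\le q\le d$, then in every $q$-coloring of $K(n,k)$, at least a $(22e^\kappa)^{-q}$ proportion of the edges are monochromatic.
\end{lemma}

\begin{proof}
Let $b=\lfloor d/q\rfloor\ge d/(2q)$, $h=\lceil k/b\rceil$, and $r=2h+q$, so that $r\le4qe^\kappa$. Let $\Gamma$ be Schrijver's subgraph of $K(r,h)$, which is not $q$-colorable. An edge of $\Gamma$ leaves $q$ points of the cycle uncovered, and its two sets alternate along each of the at most $q$ remaining arcs. So $\Gamma$ has at most $2^q\binom rq\le(22e^\kappa)^q$ edges.

Replacing each point by $b$ copies maps $K(r,h)$ into $K(2bh+bq,bh)$. Repeated use of Stahl's homomorphism maps this graph into $K(2k+bq,k)\subseteq K(n,k)$. Compose these maps with a uniformly random permutation of $[n]$. Each edge of $\Gamma$ is then sent to a uniformly random edge of $K(n,k)$, and at least one of the images is always monochromatic. Taking expectations proves the lemma.
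\end{proof}

\subsection{Proof of Theorem~\ref{thm::linear}}

\begin{proof}[Proof of Theorem~\ref{thm::linear}]
By~\eqref{eq::ratio}, there is $m\ge m_0-O(1)$ such that $m=2k$ or $\Delta_m\le e^{-2}$. The graph $K(2k,k)$ is a matching, so in either case $\chi(K_p(m,k))=O(1)$ w.h.p., by Lemma~\ref{lem::subcrit}. Adding $n-m$ stars and using~\eqref{eq::Philinear} gives the upper bound.

For the lower bound, let $q=\lfloor\log\Delta/(\kappa+5)\rfloor$. By~\eqref{eq::Philinear}, it suffices to show that w.h.p.\ $\chi(K_p(n,k))>q$, and we may assume that $q\ge1$. Since $\Delta\le\binom{k+d}d\le e^{(\kappa+1)d}$, we have $q\le d$. By Lemma~\ref{lem::schrijver}, a fixed $q$-coloring is proper in $K_p(n,k)$ with probability at most
\[ \exp\Big(-\frac12N_n\Delta(22e^\kappa)^{-q}\Big)\le\exp\Big(-\frac126^qN_n\Big)\le e^{-3qN_n}. \]
There are only $q^{N_n}$ colorings, so w.h.p.\ none of them is proper.
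\end{proof}

\end{document}
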